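# One-loop SMEFT matching in the 2HDM at all mass dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complete one-loop matching of the Two-Higgs Doublet Model (2HDM) onto the Standard Model Effective Field Theory (SMEFT) is known at dimension 6. We extend it to every mass dimension for all operators that contribute to two-point functions on a constant Higgs background. These include the Higgs potential, the Yukawa and two-derivative Higgs operators, and all oblique corrections. The result is in closed form and includes heavy–light and gauge-boson loops. We then prove that the one-loop SMEFT series for the oblique corrections converges to the 2HDM result, even far from alignment, when the heavy masses lie between $m_h+m_Z$ and $\sqrt2\,\Lambda$. The upper limit cannot be raised. A similar condition holds for every one-loop amplitude. We also show that the growth of the dimension-6 coefficients with $\tan\beta$ in Type I is entirely a tadpole effect.

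## 1 Introduction

The LHC has found one Higgs boson and no further scalar, so an extended Higgs sector may show itself only through virtual effects. At low energies these are described by the SMEFT,

$$\mathcal L_{\rm SMEFT}=\mathcal L_{\rm SM}+\sum_{n\ge1}\sum_i\frac{C_i^{(2n+4)}O_i^{(2n+4)}}{\Lambda^{2n}},\tag{1}$$

whose Wilson coefficients (WCs) are fixed by matching to the underlying model. In practice the sum is cut off after one or two terms. One would like to know what the omitted terms are, and whether they add up to the original model.

The 2HDM is a standard test case. Das Bakshi, Dawson, Fontes and Homiller [1] obtained its complete one-loop matching at dimension 6 (see Ref. [2] for a neutrinophilic variant). They found that the resulting electroweak precision observables (EWPOs) do not depend on $\cos(\beta-\alpha)$, unlike those of the full model. They also found that the Type-I Yukawa coefficients grow with $\tan\beta$.

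The tree-level matching is known at dimension 8 [3] and to all orders in the Higgs field [4]. Scalar loops have been taken to dimension 8 in Refs. [5, 6]. Selected one-loop terms are known in the nonlinear effective theory [7], including $h\gamma\gamma$ and $hZ\gamma$ to all orders in the Higgs field. From field-dependent masses, Refs. [8] found that the SMEFT fails when a particle takes more than half of its squared mass from electroweak breaking. We know of no convergence result that covers mixing, heavy–light loops and external momenta.

In this work we perform the one-loop matching at all mass dimensions for the operators that enter two-point functions. We keep all powers of the Higgs field and of derivatives, and the exact dependence on the scalar, gauge and flavor-diagonal Yukawa couplings. We also establish where the one-loop SMEFT series converges. The functional methods we use are standard [9], and the oblique corrections of the full 2HDM are known [10]. The new results are the all-order WCs, the convergence domains and the identification of the $\tan\beta$ terms.

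Section 2 sets up the model and Section 3 presents the matching. Section 4 treats EWPOs and Higgs observables, and Section 5 concludes. Appendix A derives the matching, Appendix B expands it and compares it with Ref. [1], and Appendix C contains the convergence proofs.

## 2 2HDM

### 2.1 The model

We use the Higgs basis and the real parameters of Ref. [1]. With $x_{ab}=H_a^\dagger H_b$,

$$\begin{aligned}V={}&Y_1x_{11}+Y_2x_{22}+\tfrac12Z_1x_{11}^2+\tfrac12Z_2x_{22}^2+Z_3x_{11}x_{22}+Z_4x_{12}x_{21}\\&+\left[Y_3x_{12}+\tfrac12Z_5x_{12}^2+(Z_6x_{11}+Z_7x_{22})x_{12}+{\rm h.c.}\right].\end{aligned}\tag{2}$$

The vacuum conditions are $Y_1=-Z_1v^2/2$ and $Y_3=-Z_6v^2/2$. A fermion $f$ couples to $y_f(H_1+\zeta_fH_2)$, where $\zeta_f=\cot\beta$ in Type I. We neglect quark mixing.

The physical scalars are $h$, $H$, $A$ and $H^\pm$. We write $c=\cos(\beta-\alpha)$, $s=\sin(\beta-\alpha)$, $Z_{345}=Z_3+Z_4+Z_5$ and $g_Z^2=g^2+g'^2$.

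### 2.2 Masses on a constant background

Take $H_1=\phi=(0,\sqrt x)^T$ and $H_2=k\phi$, with $k$ real. The Hessian of $V$ splits into charged, pseudoscalar and scalar blocks $\sigma=C,P,S$, with multiplicities $n_\sigma=2,1,1$:

$$\begin{aligned}\mathcal M^C&=Y+x\begin{pmatrix}Z_1+2Z_6k+Z_3k^2&Z_6+(Z_4+Z_5)k+Z_7k^2\\ \cdot&Z_3+2Z_7k+Z_2k^2\end{pmatrix},\\
\mathcal M^P&=\mathcal M^C+(Z_4-Z_5)\,x\begin{pmatrix}k^2&-k\\ \cdot&1\end{pmatrix},\\
\mathcal M^S&=Y+x\begin{pmatrix}3Z_1+6Z_6k+Z_{345}k^2&3Z_6+2Z_{345}k+3Z_7k^2\\ \cdot&Z_{345}+6Z_7k+3Z_2k^2\end{pmatrix}.\end{aligned}\tag{3}$$

All matrices are symmetric, and $Y$ has diagonal entries $Y_1,Y_2$ and off-diagonal entry $Y_3$. The other background masses are

$$\bar m_W^2=\tfrac12g^2x(1+k^2),\qquad\bar m_Z^2=\tfrac12g_Z^2x(1+k^2),\qquad\bar m_f=y_f(1+\zeta_fk)\sqrt x .$$

## 3 Matching

### 3.1 Matching with decoupling

We set $\Lambda^2=Y_2$ and count $Y_1$ and $Y_3$ as light. The one-loop SMEFT action is the hard region of the one-loop 2HDM action, evaluated on the classical solution for $H_2$ [9]. We use the $\overline{\rm MS}$ scheme and write $L=\ln(\Lambda^2/\mu^2)$.

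Collect the eight real scalars in $\Phi$, with $D_\mu=\partial_\mu+A^A_\mu t_A$ and real antisymmetric $t_A$. For fluctuations $\chi$ and $a_\mu$ we choose the background Feynman gauge [11], with Euclidean gauge-fixing term $\frac12(D\cdot a^A+\chi\cdot t_A\Phi)^2$. The bosonic fluctuation operator is then $-D^2+U$, where

$$U_{ij}=\partial_i\partial_jV+\sum_A(t_A\Phi)_i(t_A\Phi)_j,\qquad U_{i,A\mu}=-2(t_AD_\mu\Phi)_i .\tag{4}$$

The vector block and the ghosts have only light masses. One-loop actions in different gauges differ by terms proportional to the classical equations of motion [12]. This holds for the hard region separately, so a change of gauge amounts to a local field redefinition in the SMEFT.

On the constant background, with $\nu=(1,k)/\sqrt{1+k^2}$,

$$U^C=\mathcal M^C+\bar m_W^2\nu\nu^T,\qquad U^P=\mathcal M^P+\bar m_Z^2\nu\nu^T,\qquad U^S=\mathcal M^S.\tag{5}$$

Each $2\times2$ block has a light eigenvalue $\ell_\sigma$ and a heavy eigenvalue $u_\sigma$. The heavy eigenvector is $e_\sigma=(-\sin\theta_\sigma,\cos\theta_\sigma)$.

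### 3.2 Conventions

Call a factor in an operator *active* if it vanishes on a constant background. The active factors are derivatives of $\phi$, field strengths and fermions. Operators with three or more of them do not affect two-point functions. Up to such operators, the one-loop bosonic Lagrangian is (Appendix A)

$$\begin{aligned}\mathcal L^{[l]}={}&-\mathcal V+K_1|D\phi|^2+K_2(\partial x)^2+K_3|\phi^\dagger D\phi|^2\\
&+W^I_{\mu\nu}C_WW^{I\mu\nu}+B_{\mu\nu}C_BB^{\mu\nu}+n^IW^I_{\mu\nu}C_{WB}B^{\mu\nu}+n^In^JW^I_{\mu\nu}C_UW^{J\mu\nu}\\
&+(D^2\phi)^\dagger G_1D^2\phi+(\phi^\dagger D^2\phi)^\dagger G_2(\phi^\dagger D^2\phi)+{\rm Re}\big[(\phi^\dagger D^2\phi)G_3(\phi^\dagger D^2\phi)\big].\end{aligned}\tag{6}$$

Here $x=\phi^\dagger\phi$ and $n^I=\phi^\dagger\tau^I\phi$. The functions $\mathcal V$ and $K_i$ are power series in $x$, while the $C$'s and $G$'s are power series in $x$ and $D^2$. Their Taylor coefficients are the WCs in an off-shell (Green's) basis. The fermion terms are specified by their value on the background,

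$$\bar f\left[i\gamma\cdot\partial\,(\Sigma_LP_L+\Sigma_RP_R)-\delta m\right]f .$$

Below, $p^2=-q^2$ is the Euclidean squared momentum, which replaces $D^2$. With $h_n$ the harmonic numbers, define

$$a_n(z)=\frac{z^{n+1}}{16\pi^2(n+1)!}\Big(\ln\frac z{\mu^2}-h_{n+1}\Big),$$

$$J_{r,j}(u,u')=\sum_{m\ge0}(m+r)!\,p^{2m}\oint\frac{dz}{2\pi i}\frac{a_{m+r+1-j}(z)}{(z-u)^{m+r+1}(z-u')^{m+1}}.\tag{7}$$

The contour encloses the *heavy* arguments only. The loop functions are

$$\mathcal B=-J_{0,1},\qquad\mathcal B_1=-J_{1,1},\qquad\mathcal E=J_{0,0}-\tfrac12[a_0(u)+a_0(u')],\tag{8}$$

where $a_0$ of a light mass is always dropped.

### 3.3 Tree-level matching

On a constant background, the solution is $H_2=k(x)\phi$. Here $k$ is the root of

$$Y_3+Z_6x+(\Lambda^2+Z_{345}x)k+3Z_7xk^2+Z_2xk^3=0\tag{9}$$

that vanishes as $\Lambda\to\infty$. It also vanishes at $x=v^2/2$. A light fluctuation of momentum $p$ in block $\sigma$ drags $H_2$ along, so that the two doublets move in the direction

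$$N=\Big(1,\;-\frac{\mathcal M^\sigma_{12}}{p^2+\mathcal M^\sigma_{22}}\Big).$$

### 3.4 One-loop matching

Equations (10)–(13) are our main result. They hold at every order in $1/\Lambda^2$, with $k$ given by Eq. (9).

The potential and the shift it induces in $k$ are

$$\mathcal V=\tfrac12\sum_\sigma n_\sigma a_1(u_\sigma),\qquad\delta k=-\frac{\partial_k\mathcal V}{2x\,\mathcal M^S_{22}},\tag{10}$$

where $\partial_k$ is taken at fixed $x$.

For the gauge bosons, let $\mathcal B_\sigma(m)=(e_\sigma\cdot\nu)^2\mathcal B(u_\sigma,m^2)$ and

$$\mathcal E_{\sigma\sigma'}=\cos^2(\theta_\sigma-\theta_{\sigma'})\,\mathcal E(u_\sigma,u_{\sigma'})+\sin^2(\theta_\sigma-\theta_{\sigma'})\,[\mathcal E(u_\sigma,\ell_{\sigma'})+\mathcal E(u_{\sigma'},\ell_\sigma)].$$

The transverse self-energies are

$$\begin{aligned}\Pi_{11}={}&g^2xk\,\delta k-\tfrac12g^2(\mathcal E_{CS}+\mathcal E_{CP})\\&-\bar m_W^2\big[g^2\mathcal B_S(\bar m_W)+g^2\mathcal B_P(\bar m_W)+g_Z^2(1-2s_W^2)^2\mathcal B_C(\bar m_Z)+4g^2s_W^2\mathcal B_C(0)\big],\\
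\frac{\Pi_{33}}{g^2}={}&\frac{\Pi_{BB}}{g'^2}=\Pi_n-\tfrac12\mathcal E_{CC},\qquad\frac{\Pi_{3B}}{gg'}=-\Pi_n-\tfrac12\mathcal E_{CC},\\
\Pi_n={}&xk\,\delta k-\tfrac12\mathcal E_{SP}-\tfrac12x(1+k^2)\big[g_Z^2\mathcal B_S(\bar m_Z)+2g^2\mathcal B_C(\bar m_W)\big].\end{aligned}\tag{11}$$

The light-scalar self-energies are

$$\begin{aligned}\Pi_\sigma={}&\delta k\,N^T(\partial_k\mathcal M^\sigma)N+\tfrac12\sum_i(\partial_N^2U)_{ii}\,a_0(u_i)\\&-\tfrac12\sum_{i,j}(\partial_NU)_{ij}^2\,\mathcal B(u_i,u_j)-4p^2\sum_{i,A}(t_AN)_i^2\,\mathcal B(u_i,\bar m_A^2).\end{aligned}\tag{12}$$

The indices $i,j$ run over the eight eigenvectors of $U_{ij}$, with eigenvalues $u_i$, and $A$ runs over $W^1,W^2,Z,\gamma$. The symbol $\partial_N$ denotes the field-space derivative along $N$ in block $\sigma$.

For a fermion $f$ with doublet partner $f'$, let $\hat y_{f\sigma}=y_f\,(1,\zeta_f)\cdot e_\sigma$. Then

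$$\begin{aligned}\Sigma_L&=\Sigma_0+\hat y_{f'C}^2\,\mathcal B_1(u_C,\bar m_{f'}^2),\qquad\Sigma_R=\Sigma_0+\hat y_{fC}^2\,\mathcal B_1(u_C,\bar m_{f'}^2),\\
\Sigma_0&=\tfrac12\sum_{\sigma=P,S}\hat y_{f\sigma}^2\,\mathcal B_1(u_\sigma,\bar m_f^2),\\
\delta m&=y_f\zeta_f\sqrt x\,\delta k+\tfrac12\bar m_f\big[\hat y_{fP}^2\mathcal B(u_P,\bar m_f^2)-\hat y_{fS}^2\mathcal B(u_S,\bar m_f^2)\big]+\bar m_{f'}\hat y_{fC}\hat y_{f'C}\,\mathcal B(u_C,\bar m_{f'}^2).\end{aligned}\tag{13}$$

### 3.5 SMEFT relations

Expanding Eq. (6) to second order gives the following relations, which determine all of its coefficient functions:

$$\begin{aligned}\Pi_{11}&=\tfrac12g^2xK_1-4p^2C_W,&\Pi_{33}&=\tfrac12g^2x\bar K-4p^2(C_W+x^2C_U),\\
\Pi_{BB}&=\tfrac12g'^2x\bar K-4p^2C_B,&\Pi_{3B}&=-\tfrac12gg'x\bar K+2p^2xC_{WB},\\
\Pi_C&=\mathcal V'+p^2K_1-p^4G_1,&\Pi_P&=\mathcal V'+p^2\bar K-p^4(G_1+xG_2-xG_3),\end{aligned}$$

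$$\Pi_S=\mathcal V'+2x\mathcal V''+p^2(\bar K+4xK_2)-p^4(G_1+xG_2+xG_3).\tag{14}$$

Here $\bar K=K_1+xK_3$, and primes denote $d/dx$.

At order $\Lambda^{-2}$ we recover the coefficients $C_{\phi W}$, $C_{\phi B}$, $C_{\phi WB}$, $C_{\phi D}$, $C_{\phi\Box}$ and $C_{ll}$ of Ref. [1] (Appendix B).

At order $\Lambda^{-4}$, gauge-boson loops contribute to no bosonic operator outside Eq. (6). Their entire contribution, including that of the gauge-fixing masses, is

$$\mathcal L_{\rm gauge}=\frac{Z_6^2\,(3L-\frac52)}{16\pi^2\Lambda^4}\Big[g^2x^2|D\phi|^2+\tfrac12g^2x(\partial x)^2+g'^2x|\phi^\dagger D\phi|^2\Big].\tag{15}$$

Together with the scalar loops, Eq. (15) makes up the full bosonic one-loop Lagrangian at this order. To our knowledge it has not been given before.

## 4 Results

The SMEFT prediction at a given order combines tree-level matrix elements of one-loop WCs with one-loop matrix elements of tree-level WCs. We take $v$, $m_h$ and the gauge and Yukawa couplings as inputs, and expand in $1/\Lambda^2$ at fixed $Z_2,\dots,Z_7$. By the method of regions [9], this is the large-$\Lambda$ expansion of the one-loop 2HDM result. That alone does not imply convergence.

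### 4.1 Electroweak precision observables

Neglect the Yukawa couplings of the external fermions. A heavy scalar can then enter a loop containing a fermion line only through two insertions of $U_{i,A\mu}\propto D_\mu\Phi$. The resulting operators affect neither the $W$ and $Z$ vertices nor muon decay. Equation (11) therefore contains all one-loop matching corrections to EWPOs, at every dimension.

At $x=v^2/2$ and $p^2=0$, the matching contributions to the oblique parameters are

$$\alpha T=-xK_3,\qquad S=\frac{32\pi xC_{WB}}{gg'},\qquad U=-\frac{64\pi x^2C_U}{g^2}.$$

With $b=Y_3+Z_6x$, the coefficients through dimension 8 are

$$\begin{aligned}16\pi^2K_3={}&-\frac{Z_4^2-Z_5^2}{6\Lambda^2}+\frac1{\Lambda^4}\Big\{\frac{(Z_4^2-Z_5^2)(2Z_3+Z_4)}{12}x\\&\qquad+\frac{Z_4-Z_5}3\big[Z_6^2x-2(Z_6-Z_7)b\big]+g'^2Z_6^2\big(3L-\tfrac52\big)x\Big\},\\
\frac{16\pi^2C_{WB}}{gg'}={}&\frac{Z_4}{24\Lambda^2}+\frac1{\Lambda^4}\Big\{\frac{(Z_6-Z_7)b}{12}+\frac{Z_6^2(L-\frac76)}6x-\frac{Z_4(2Z_3+Z_4)}{48}x-\frac{Z_5^2x+Z_4p^2}{240}\Big\},\\
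16\pi^2C_U={}&-\frac{g^2(Z_4^2-Z_5^2)}{240\Lambda^4}.\end{aligned}\tag{16}$$

In the vacuum, $b=0$ and $4Z_6^2x^2/\Lambda^4\simeq c^2$. The $Z_6^2$ terms thus supply the dependence on $\cos(\beta-\alpha)$ that is absent at dimension 6.

Keeping the light residues in Eq. (7) as well adds the SMEFT loops. Equation (11) then gives the known full result [10],

$$\begin{aligned}16\pi^2v^2\alpha T&=F(m_{H^+}^2,m_A^2)+F(m_{H^+}^2,m_H^2)-F(m_A^2,m_H^2)+c^2\big[f(m_h^2)-f(m_H^2)\big],\\
f(u)&=F(m_{H^+}^2,u)-F(m_A^2,u)+3F(m_W^2,u)-3F(m_Z^2,u),\end{aligned}\tag{17}$$

where $F(u,u')=\frac12(u+u')-\frac{uu'}{u-u'}\ln\frac u{u'}$.

In Appendix C we prove the following. **Suppose that**

$$c^2\le\tfrac12,\qquad m_h+m_Z<m_H,\,m_A,\,m_{H^+}<\sqrt2\,\Lambda.\tag{18}$$

**Then, for $0\le q^2\le m_Z^2$, the SMEFT series for every oblique correction converges absolutely and geometrically to the one-loop 2HDM result.** Conversely, for generic parameters the series for $T$ diverges if $m_A$ or $m_{H^+}$ exceeds $\sqrt2\,\Lambda$. It also diverges if $c\neq0$ and $m_H^2>2\Lambda^2+m_h^2$.

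The half-mass criterion of Refs. [8] thus survives mixing and heavy–light loops. Within the domain (18), the disagreement away from alignment seen in Ref. [1] is purely a truncation effect.

### 4.2 Higgs observables

We first consider the growth with $\tan\beta$ in Type I. Apart from $\zeta_f=\cot\beta$, this angle enters only through $Z_2$ and $Z_7$.

In the fluctuation operator, these two couplings always multiply a background $H_2$, which is $O(\Lambda^{-2})$. At dimension 6 they can therefore appear in only two places. One is the zero-momentum bubble of two heavy lines, which is proportional to $L$. The other is the heavy tadpole,

$$\mathcal V\supset a_0(\Lambda^2)\big[3Z_2x_{22}+3Z_7(x_{12}+x_{21})\big].$$

At $\mu=\Lambda$, their whole effect is thus the replacement

$$Y_2\to\Lambda^2\Big(1-\frac{3Z_2}{16\pi^2}\Big),\qquad Y_3\to Y_3-\epsilon\Lambda^2,\qquad\epsilon=\frac{3Z_7}{16\pi^2}.\tag{19}$$

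Rotating the doublets by the angle $\epsilon$ removes the shift in $Y_3$. The rotation sends $y_f\zeta_f\to y_f(\zeta_f-\epsilon)$ and $Z_6\to Z_6+\epsilon(Z_{345}-Z_1)$. The tree-level coefficient $C_{f\phi}/\Lambda^2=y_f\zeta_fZ_6/Y_2$ then changes by

$$\delta C_{f\phi}=\frac{3y_f}{16\pi^2}\big[\zeta_fZ_2Z_6+\zeta_fZ_7(Z_{345}-Z_1)-Z_6Z_7\big].\tag{20}$$

Let $t=\tan\beta$, $\Delta m_i^2=m_i^2-\Lambda^2$ and $X=c\Lambda^2t+m_h^2-2\Delta m_H^2$. At large $t$, the parameter relations of Ref. [1] give

$$Z_7\simeq\frac{tX}{2v^2},\qquad Z_2\simeq-\frac{t^2X}{2v^2},\qquad Z_6\simeq-\frac{c\Lambda^2}{v^2},\qquad Z_{345}-Z_1\simeq\frac{2\Delta m_H^2-m_h^2}{v^2}.$$

Hence

$$\delta C_{f\phi}=\frac{3y_f}{32\pi^2v^4}\,c\Lambda^2t\,\big(2c\Lambda^2t+m_h^2-2\Delta m_H^2\big)+O(t^0).$$

These are exactly the growing terms of $C^{[l]}_{f\phi}$ in Ref. [1]. They disappear when $Y_2$ and $\beta$ are defined from the mass matrix corrected as in Eq. (19). They should therefore be compared only with a 2HDM calculation in the same tadpole scheme. Large tadpole corrections to $\overline{\rm MS}$ mixing angles are familiar in the full model [13].

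We now turn to convergence. Consider any one-loop amplitude with light external states, away from the Landau singularities of its light loops. Let $|q^2|\le E^2$ for every sum $q$ of external momenta, and let $m\ge E$ bound the light masses. With $\delta=m_H^2-m_h^2>0$, define

$$\eta=\min\Big\{m_A^2,\;m_{H^+}^2,\;m_h^2+\frac{s^2\delta\,(2\Lambda^2-\delta)}{2\Lambda^2-s^2\delta},\;2\Lambda^2-\max(m_H^2,m_A^2,m_{H^+}^2)\Big\}.\tag{21}$$

**If $s\ne0$ and $\eta>(m+2E)^2$, the SMEFT series converges absolutely and geometrically to the one-loop 2HDM amplitude** (Appendix C).

For Higgs decays one may take $E=m_h$ and $m=m_t$, so that $(m+2E)^2\simeq0.18\ {\rm TeV}^2$. Heavy masses equal to $\Lambda=1$ TeV give $\eta>0.6\ {\rm TeV}^2$ for all $|c|\le0.5$.

## 5 Conclusions

We have matched the 2HDM onto the SMEFT at one loop and at all mass dimensions, for every operator with at most two active factors. The result contains all oblique corrections and all gauge-boson loops of the bosonic dimension-8 Lagrangian. We proved that the SMEFT series converges in the domains given by Eqs. (18) and (21), and that the limit $\sqrt2\,\Lambda$ is optimal. We also traced the $\tan\beta$ growth of the dimension-6 coefficients to two tadpoles.

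We have not computed the WCs of operators with three or more active factors. They are needed for the top-induced $Zb\bar b$ vertex and for the full momentum dependence of Higgs couplings, although the convergence result of Section 4.2 covers those amplitudes. We have not compared our dimension-8 terms one by one with Refs. [5, 6], which use other bases, and we have performed no fits. Including CP violation and quark mixing would be a natural next step.

## A Derivation of the matching

**Operators.** An operator with one active factor can be integrated by parts into operators with two. When there are two, derivatives can be commuted and moved from one factor to the other, at the cost of terms with three. The only exception is $[D_\mu,D_\nu]\phi$, which is a field strength times $\phi$.

Bosonic loops produce no Levi-Civita tensor. The remaining structures are therefore $D\phi\,D\phi$, $D^2\phi\,(D^2)^nD^2\phi$, and two field strengths joined by $(D^2)^n$. Contracting the $SU(2)$ indices with each other, or with $\phi$ and $\phi^\dagger$, gives the CP-even terms of Eq. (6).

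**Loops.** In $d=4-2\varepsilon$ dimensions, let $a_0(u)=\int_k(k^2+u)^{-1}$ and $\Delta=\alpha u+(1-\alpha)u'+\alpha(1-\alpha)p^2$. Before the regions are separated,

$$\mathcal B=-\int_0^1\!d\alpha\,a_0'(\Delta),\qquad\mathcal B_1=-\int_0^1\!d\alpha\,\alpha\,a_0'(\Delta),\qquad\mathcal E=\int_0^1\!d\alpha\,a_0(\Delta)-\frac{a_0(u)+a_0(u')}2.\tag{A1}$$

We expand $\frac12{\rm Tr}\ln(-D^2+U)$ about the constant background. The zeroth order is $\mathcal V$. For a scalar perturbation, the second order consists of one insertion of $\partial_N^2U$, two of $\partial_NU$, or two of $U_{i,A\mu}$. These are the three sums in Eq. (12).

For a transverse gauge perturbation, we use $\int_kk_\mu k_\nu(k^2+\Delta)^{-2}=\frac12\delta_{\mu\nu}a_0(\Delta)$. The terms containing scalar lines are

$$\Pi_{CD}=-\sum_{i,j}(t_C)_{ij}(t_D)_{ij}\,\mathcal E(u_i,u_j)-4\sum_{i,A}(t_At_C\Phi)_i(t_At_D\Phi)_i\,\mathcal B(u_i,\bar m_A^2).$$

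The generators act identically on both doublets. Each matrix element is therefore its one-doublet value times an overlap of two-component vectors. Up to signs, the one-doublet couplings are:

- $\frac12gW^{1,2}$ between $C$ and either neutral block;
- $\frac12(gW^3-g'B)$ between $S$ and $P$;
- $\frac12(gW^3+g'B)$ within $C$.

This gives the loop terms of Eq. (11).

A scalar with coupling $-\chi\bar f(\kappa_LP_L+\kappa_RP_R)f'$ adds to the Lagrangian

$$\bar f\big[i\gamma\cdot\partial\,\mathcal B_1(|\kappa_L|^2P_R+|\kappa_R|^2P_L)+\bar m_{f'}\mathcal B\,(\kappa_L\kappa_R^*P_L+\kappa_R\kappa_L^*P_R)\big]f .$$

The couplings are $\kappa_L=\kappa_R=\hat y_{fS}/\sqrt2$ for the scalar and $\kappa_L=-\kappa_R=\pm i\hat y_{fP}/\sqrt2$ for the pseudoscalar. For the charged scalar, $(\kappa_L,\kappa_R)=(-\hat y_{uC},\hat y_{dC})$. This gives the loop terms of Eq. (13). Vector exchange involves no heavy line, because $U_{i,A\mu}=0$ on the background.

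**Hard region.** We expand Eq. (A1) in $p^2$ and apply the Hermite–Genocchi formula,

$$\int_0^1\!d\alpha\,\frac{\alpha^n(1-\alpha)^m}{n!\,m!}\,\varphi^{(n+m+1)}\big(\alpha u+(1-\alpha)u'\big)=\oint\frac{dz}{2\pi i}\frac{\varphi(z)}{(z-u)^{n+1}(z-u')^{m+1}}.$$

For $\varphi$ we take the repeated antiderivatives $a_n(z)\propto z^{n+1-\varepsilon}$ of $a_0$. This yields Eq. (7), with both poles enclosed.

A heavy residue equals $\Lambda^{-2\varepsilon}$ times a power series in the light quantities. A light residue carries no factor $\Lambda^{-2\varepsilon}$. The two are therefore the hard and soft regions, respectively. No explicit factor of $d$ occurs, so minimal subtraction simply replaces $a_n$ by the function in Section 3.2.

**Eliminating $H_2$.** To first order in the loop expansion, inserting the classical solution is equivalent to extremizing the sum of the tree and hard actions over $H_2$. Since $\partial_k^2V=2x\mathcal M^S_{22}$, the background shifts by the $\delta k$ of Eq. (10). Varying the tree-level masses by this shift gives the $\delta k$ terms of Eqs. (11)–(13).

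For scalars, one also takes the Schur complement with respect to $H_2$. Its first-order variation is the contraction with $N$ in Eq. (12).

## B One-loop matching results at dimensions 6 and 8

**Expansions.** Let $z_C=Z_3$, $z_P=Z_3+Z_4-Z_5$, $z_S=Z_{345}$ and $\vartheta=2Z_6x/\Lambda^2$. Up to $O(\Lambda^{-4})$, Eqs. (3), (5) and (9) give

$$u_{C,P}=\Lambda^2+z_{C,P}\,x+\frac{b^2-2Z_7xb}{\Lambda^2},\qquad u_S=\Lambda^2+z_Sx+\frac{(b+2Z_6x)^2-6Z_7xb}{\Lambda^2},$$

$$k=-b/\Lambda^2,\qquad\theta_{C,P}=k,\qquad\theta_S=k-\vartheta .$$

By Eq. (9), the element of $U^C$ and $U^P$ between $\nu$ and its normal is $O(\Lambda^{-2})$, and it is the same in both blocks. Hence $e_{C,P}\cdot\nu=O(\Lambda^{-4})$ and $\theta_C-\theta_P=O(\Lambda^{-6})$.

For two heavy masses with mean $\bar u$,

$$16\pi^2\mathcal E=-\frac{(u-u')^2}{12\bar u}+p^2\Big[\frac16\ln\frac{\bar u}{\mu^2}-\frac{(u-u')^2}{240\bar u^2}\Big]+\frac{p^4}{60\bar u}+\dots$$

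For one heavy and one light mass, up to $O(\Lambda^{-2})$,

$$16\pi^2\mathcal E=-\tfrac12\hat F+\tfrac16p^2\big(L-\tfrac56\big),\qquad16\pi^2\mathcal B=1-L,$$

where

$$\hat F(u,\ell)=\frac u2-\frac{u\ell}{u-\ell}\Big(\ln\frac u{\mu^2}-\frac32\Big).$$

Inserting these expansions into Eqs. (11) and (14) gives Eq. (16).

For $K_2$ we need the $p^2$ term of Eq. (12) in the block $S$. At this order one may insert $k+\delta k$ into the tree-level kinetic term. Let a dot denote $d/d\rho$, with $\rho=\sqrt{2x}$, and let $N=(1,k+\rho\dot k)$. Then, at $p=0$,

$$\begin{aligned}\bar K+4xK_2={}&2(k+\rho\dot k)(\delta k+\rho\,\dot{\delta k})+\sum_\sigma\frac{n_\sigma}{16\pi^2}\Big[\frac{\dot u_\sigma^2}{12u_\sigma}+\dot\theta_\sigma^2\hat F(u_\sigma,\ell_\sigma)\Big]\\&-2g^2(e_C\cdot N)^2\mathcal B(u_C,\bar m_W^2)-g_Z^2(e_P\cdot N)^2\mathcal B(u_P,\bar m_Z^2).\end{aligned}\tag{B1}$$

**Gauge-boson loops.** Count the classical $H_2$ as having dimension 3. A hard bosonic loop containing a gauge-fixing mass then has dimension at least 6, with no derivative at that order. A hard loop containing a vector line has dimension at least 8, with exactly two derivatives at that order. Through dimension 8, such loops therefore affect only $\mathcal V$ and the $K_i$.

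Because $e_{C,P}\cdot\nu=O(\Lambda^{-4})$, the gauge couplings first enter $\mathcal V$ and $k\,\delta k$ at order $\Lambda^{-6}$. In the $K_i$ they enter through $\ell_{C,P}\supset\bar m_{W,Z}^2$ in $\hat F$, and through $\mathcal B$. These two sources always combine as

$$4(L-1)-\big(L-\tfrac32\big)=3L-\tfrac52 .$$

In units of $\vartheta^2(3L-\frac52)/(64\pi^2)$, Eqs. (11) and (B1) give

$$K_1=g^2,\qquad\bar K=g_Z^2,\qquad\bar K+4xK_2=2g^2+g_Z^2.$$

This is Eq. (15).

**Dimension 6.** At $\mu=\Lambda$,

$$\begin{aligned}16\pi^2\Lambda^2K_1&=\big[\tfrac16(Z_4^2+Z_5^2)+2Z_6^2\big]x-6Z_7b,\\
16\pi^2\Lambda^2(\bar K+4xK_2)&=\big[\tfrac13(2Z_3^2+2Z_3Z_4+Z_4^2+Z_5^2)+12Z_6^2\big]x-6Z_7(b+2Z_6x).\end{aligned}$$

By the equations of motion, these contribute $\frac12K_1'-K_2$ to the Warsaw-basis coefficient $C_{\phi\Box}/\Lambda^2$. The $p^4$ term of $\mathcal E$ gives the operators

$$-\frac{g^2(D^\mu W^I_{\mu\nu})^2+g'^2(\partial^\mu B_{\mu\nu})^2}{120\cdot16\pi^2\Lambda^2},$$

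which we also reduce with the equations of motion. In units of $1/16\pi^2$, the result is

$$\frac{C_{\phi W}}{g^2}=\frac{C_{\phi B}}{g'^2}=\frac{2Z_3+Z_4}{48},\qquad C_{\phi WB}=\frac{gg'Z_4}{24},\qquad C_{ll}=-\frac{g^4}{240},$$

$$C_{\phi D}=-\frac{Z_4^2-Z_5^2}6-\frac{g'^4}{120},\qquad C_{\phi\Box}=\frac{Z_5^2}{12}-\frac{Z_3(Z_3+Z_4)}6-\frac32Z_6^2-\frac{3g^4+g'^4}{480}.$$

These agree with Appendix B of Ref. [1] after the substitutions

$$Z_3v^2=2\Delta m_{H^+}^2,\quad Z_4v^2=\Delta m_A^2+\Delta m_H^2-2\Delta m_{H^+}^2,\quad Z_5v^2=\Delta m_H^2-\Delta m_A^2,\quad Z_6v^2=-c\Lambda^2.$$

## C Convergence

Replace $Y_2$ by a complex variable $\omega$, keeping the inputs of Section 4 fixed. Set

$$w_0=s^2\delta,\qquad w=w_0+\omega-\Lambda^2,\qquad b_0^2=Z_6^2v^4=w_0(\delta-w_0).$$

In the vacuum, $w=\mathcal M^S_{22}-m_h^2$. The eigenvalue equation gives $Z_1v^2=m_h^2+b_0^2/w$ and

$$m_{A,H^+}^2(\omega)=m_{A,H^+}^2+\omega-\Lambda^2,\qquad m_H^2(\omega)=m_h^2+w+\frac{b_0^2}w,\qquad c^2(\omega)=\frac{b_0^2}{w^2+b_0^2}.\tag{C1}$$

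Call a quantity *regular* if it is a polynomial in $\ln\omega$ whose coefficients are holomorphic for $|\omega|\ge\Lambda^2$, with at most a pole at infinity. Its SMEFT series is then made of the Laurent series of these coefficients. It converges absolutely and geometrically at $\omega=\Lambda^2$. It suffices to prove regularity.

### C.1 Oblique corrections

Assume Eq. (18). For $0\le\ell\le(m_h+m_Z)^2$ and $i=H,A,H^+$, consider the monic quadratic

$$Q(\omega)=w\,[m_i^2(\omega)-\ell].$$

We claim that both of its roots lie in $|\omega|<\Lambda^2$. For a real monic quadratic, this is equivalent to

$$Q(\Lambda^2)>0,\qquad Q(-\Lambda^2)>0,\qquad Q(0)<\Lambda^4.\tag{C2}$$

For $A$ and $H^+$, the roots are $\Lambda^2-w_0$ and $\Lambda^2-m_i^2+\ell$, so the claim holds. For $H$, put $y=\omega-\Lambda^2$, $D=m_H^2-\ell\in(0,2\Lambda^2)$ and $\kappa=2w_0-\delta\in[0,w_0]$. Then $Q=y^2+(D+\kappa)y+w_0D$, and

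$$Q(\Lambda^2)=w_0D>0,\qquad Q(-\Lambda^2)\ge(2\Lambda^2-D)(2\Lambda^2-w_0)>0,$$

$$Q(0)-\Lambda^4=-D\big(\Lambda^2-\tfrac12\delta\big)-\kappa\big(\Lambda^2-\tfrac12D\big)<0.$$

This proves the claim. The case $\ell=m_h^2$ gives $Q=w^2+b_0^2$, so $c^2(\omega)$ is regular.

Tadpoles only shift $v$, which is an input. By Eq. (11), every oblique correction is thus a combination of the integrals (A1), with coefficients linear in $c^2$. Integrals with two light masses do not depend on $\omega$.

For two heavy masses, $w\Delta$ is a convex combination of two quadratics $Q$ with $\ell=\alpha(1-\alpha)q^2$. The conditions (C2) are preserved by convex combinations. So $\Delta/\omega$ has no zero or pole for $|\omega|\ge\Lambda^2$, and it tends to 1 at infinity. Its logarithm is holomorphic there, and the integral is regular.

For one heavy mass $u$ and one light mass $l\le m_h^2$, write

$$\Delta=(r+\alpha q^2)(\alpha+l/r),\qquad u=\frac{(r+l)(r+q^2)}r,\qquad|r|>\sqrt{lq^2}.$$

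Suppose $u$ lies off the segment $[0,(\sqrt l+\sqrt{q^2})^2]$. Then $r(u)$ is holomorphic and avoids $[-\max(l,q^2),0]$.

The $\alpha$ integrals are rational combinations of $\ln r$, $\ln(1+l/r)$ and $\ln(1+q^2/r)$. The last two are holomorphic in this domain, and

$$\ln r=\ln u-\ln(1+l/r)-\ln(1+q^2/r).$$

By the claim, $m_i^2(\omega)$ avoids the segment for $|\omega|\ge\Lambda^2$, and $\ln m_i^2(\omega)$ is regular. These integrals are therefore regular too, which proves convergence.

### C.2 Divergence

Insert Eq. (C1) into Eq. (17), and replace each heavy logarithm by $\ln[\Lambda^2m_i^2(\omega)/\omega]$. Call the result $G(\omega)$. The SMEFT series for $T$ is the Laurent series of $G$, evaluated at $\omega=\Lambda^2$. If it converges, $G$ is holomorphic for $|\omega|>\Lambda^2$.

Suppose $m_{H^+}^2>2\Lambda^2$. Then the zero of $m_{H^+}^2(\omega)$ lies in this region. For generic parameters the rational coefficient of its logarithm is not identically zero, so $G$ has a branch point there. This is a contradiction, and the same argument applies to $A$.

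Now suppose $c\ne0$ and $\delta>2\Lambda^2$. The poles of $c^2(\omega)$ lie at

$$|\omega|^2=\Lambda^4+w_0(\delta-2\Lambda^2)>\Lambda^4 .$$

At these points $m_H^2(\omega)=m_h^2$. However, the logarithms in $f(m_H^2)$ and $f(m_h^2)$ differ by a quantity with real part $\ln(\Lambda^2/|\omega|)\ne0$. Generically the pole therefore survives in $G$, which is again a contradiction.

### C.3 General amplitudes

Assume $s\neq0$ and $\eta>(m+2E)^2$. We first show that

$${\rm Re}\,[m_i^2(\omega)/\omega]\ge\eta/\Lambda^2\qquad\text{for }|\omega|\ge\Lambda^2.\tag{C3}$$

For $A$ and $H^+$ this is immediate from Eq. (C1). For $H$, set $\Lambda=1$, $\tau=1/\omega$ and $a=w_0-1\in(-1,1)$. Then

$$\frac{m_H^2(\omega)}\omega=\lambda\,\frac{1+2a\tau+\tau^2}{1+a\tau}+(1-\lambda)(1+a\tau)+m_h^2\tau,\qquad\lambda=\frac{\delta-w_0}{2-w_0}\in[0,1).$$

On $|\tau|=1$, the fraction has real part $2({\rm Re}\,\tau+a)^2/|1+a\tau|^2\ge0$. The remaining terms have real part at least

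$$(1-\lambda)-|(1-\lambda)a+m_h^2|=\min\Big\{2-m_H^2,\;m_h^2+\frac{w_0(2-\delta)}{2-w_0}\Big\}.$$

The minimum principle for harmonic functions now gives Eq. (C3).

In particular $|m_i^2(\omega)|\ge\eta$, and $w^2+b_0^2=w\,[m_H^2(\omega)-m_h^2]$ does not vanish. So $s$, $c$, $Z_1$ and all heavy tree-level propagators are regular. It remains to treat the loop integrals in Feynman gauge.

Give the heavy lines Feynman parameters $\alpha\beta_i$ and the light lines $(1-\alpha)\gamma_k$, with $\sum\beta_i=\sum\gamma_k=1$. Let $q_{ij}$ be the momentum difference between two lines, and define

$$Q_h=\sum_{i<j}\beta_i\beta_jq_{ij}^2,\qquad Q_l=\sum_{k<k'}\gamma_k\gamma_{k'}q_{kk'}^2,\qquad Q_{hl}=\sum_{i,k}\beta_i\gamma_kq_{ik}^2.$$

The Feynman denominator takes the two-point form $\Delta=\alpha u+(1-\alpha)l-\alpha(1-\alpha)q^2$, with

$$u=\sum_i\beta_im_i^2(\omega)-Q_h,\qquad l=\sum_k\gamma_km_k^2-Q_l,\qquad q^2=Q_{hl}-Q_h-Q_l.$$

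We have $|Q_h|,|Q_l|\le E^2/2$ and $|Q_{hl}|\le E^2$. Hence $|l|\le m^2+E^2/2$ and $|q^2|\le2E^2$. Equation (C3) gives ${\rm Re}(u/\omega)>0$ and $|u|\ge\eta-E^2/2$. Since $m\ge E$, the hypothesis implies

$$|u|>\big(\sqrt{|l|}+\sqrt{|q^2|}\big)^2.\tag{C4}$$

Tensor numerators contribute only polynomials in the Feynman parameters. We therefore need the two-point integral with arbitrary indices and dimension, which was evaluated by Boos and Davydychev [14]:

$$\int_0^1\!d\alpha\,\alpha^j(1-\alpha)^{j'}(\Delta-i0)^\xi=u^\xi\,\mathcal F_1+u^{-j-1}(l-i0)^{\xi+j+1}\,\mathcal F_2 .$$

Here $\xi$ is an integer minus $\varepsilon$. The functions $\mathcal F_{1,2}$ are Appell $F_4$ series in $q^2/u$ and $l/u$, multiplied by gamma functions. They converge precisely under the condition (C4).

The first term is $\omega^\xi$ times a holomorphic function, and it remains so after integration over $\beta$ and $\gamma$. In the second term, $(l-i0)^{\xi+j+1}$ is a distribution in $\gamma$ that is independent of $\omega$ and meromorphic in $\varepsilon$ [15]. It acts on a smooth function of $\gamma$ that is holomorphic in $\omega$, so the result is holomorphic in $\omega$.

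Every coefficient of the $\varepsilon$ expansion is therefore regular. Purely heavy loops have $\Delta=u$, and purely light loops do not depend on $\omega$. This completes the proof.
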